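\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}
\title[Universality of Periodically Forced Transonic Shocks]{On the Universality of Periodically Forced Transonic Shocks in Divergent Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a transonic shock for the quasi--one--dimensional full Euler equations in a strictly divergent nozzle, with steady inflow and a small time--periodic perturbation of the exit pressure. In the known results the shock settles into a unique periodic motion. We prove that it can instead reproduce arbitrary finite--dimensional dynamics. After an arbitrarily small monotone deformation of the wall, its sampled positions follow any prescribed map, and any hyperbolic attractor is realized by an asymptotically stable family of piecewise classical solutions. This gives coexisting stable periodic shocks, stable subharmonics and strange attractors, in particular for air. The hypothesis is $\Theta>1$, where $\Theta$ is an explicit function of $\gamma$ and of the Mach numbers behind the shock and at the exit. The threshold is sharp: universality fails in every nozzle with $\Theta<1$.
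\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
An ideal polytropic gas in a nozzle of cross section $a(x)$, $0\le x\le L$, is governed by
\begin{equation}\label{euler}
\left\{\begin{aligned}
&(a\rho)_t+(a\rho u)_x=0,\\
&(a\rho u)_t+(a\rho u^2)_x+ap_x=0,\\
&(a\rho H-ap)_t+(a\rho uH)_x=0,
\end{aligned}\right.
\qquad H=\frac{u^2}{2}+\frac{c^2}{\gamma-1},\quad c^2=\frac{\gamma p}{\rho}.
\end{equation}
Throughout, $1<\gamma\le 5/3$ and the nozzle is smooth and strictly divergent:
\begin{equation}\label{div}
0<m_a\le a'/a\le M_a .
\end{equation}
We prescribe a constant supersonic state at $x=0$ and the pressure at $x=L$.

\begin{definition}
A \emph{transonic shock solution} is a solution of \eqref{euler} that is $C^1$ up to the boundary on each side of a curve $x=\chi(t)$, is supersonic on the left and subsonic on the right, and satisfies the Rankine--Hugoniot and Lax conditions on the curve.
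\end{definition}

Steady solutions of this kind go back to Courant and Friedrichs \cite{CF}. In a divergent nozzle there is exactly one for each exit pressure in an interval \cite{EGM}. Liu \cite{Liu} found that standing shocks are stable where the nozzle widens and unstable where it narrows, and Xin and Yin \cite{XY} proved this for symmetric flows in slowly varying nozzles. For isentropic gas, Rauch, Xie and Xin \cite{RXX} proved stability with no smallness assumption on the nozzle or the shock. Ohnawa and Suzuki \cite{OS} recently included a sonic throat.

Shocks driven by a periodic back pressure were studied by Culick and Rogers \cite{CR} in the linear approximation, and by Bruce and Babinsky \cite{BB} in experiments. Building on \cite{Qu}, Zhang, Qu and Yu \cite{ZQY} constructed stable periodic transonic shocks for isothermal gas. Qu, Wang, Yu and Zhang \cite{QWYZ} treated the full system \eqref{euler}; see \cite{QW} for Euler--Poisson flows. They proved that small periodic data produce a unique, exponentially stable periodic shock, provided that $a'/a$ is small and the shock satisfies a dissipation condition, which holds for all shocks in air. They left the case of a general nozzle open.

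These results suggest that divergence of the nozzle is enough to force a simple response. We show that it is not. Fix a smooth nozzle $\tilde a$ with $\tilde a'>0$, and a steady transonic shock solution $(\tilde\rho,\tilde u,\tilde p)$ with its shock at $\tilde x\in(0,L)$. We call this the \emph{background}. A \emph{wall profile} is a function $b\in C^\infty(\R)$ with $b'>0$, $b(0)=0$, and $b(\xi)=\xi$ for large $|\xi|$. Given $b$ and a smooth $\T$--periodic function $f$, we keep the inflow and set
\begin{equation}\label{data}
a(x)=a_\epsilon(x)=\tilde a\Big(\tilde x+\epsilon\, b\Big(\frac{x-\tilde x}{\epsilon}\Big)\Big),\qquad p(t,L)=\tilde p(L)+\epsilon f(t).
\end{equation}
The wall is changed by $O(\epsilon)$ on an interval of length $O(\epsilon)$, and \eqref{div} holds with constants independent of $\epsilon$. Upstream disturbances leave the supersonic region in finite time, so we always take the supersonic flow to be steady.

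Put $V=(\log(a\rho u),H,S)$ with $S=\gamma^{-1}\log p-\log\rho$. This vector equals a constant $\tilde V$ in the subsonic part of the background. We describe a solution by the pair $(\xi,v)$, where
\begin{equation}\label{scale}
\chi=\tilde x+\epsilon\xi(t),\qquad V\big(t,y+\epsilon\xi(t)\psi(y)\big)=\tilde V+\epsilon v(t,y),\qquad \psi(y)=\frac{L-y}{L-\tilde x},
\end{equation}
for $\tilde x\le y\le L$. Let $\cS_\epsilon(A)$ be the set of \emph{entire} solutions (defined for all $t\in\R$) with $|\xi|+|v|+|v_t|\le A$. It carries the topology of locally uniform convergence.

A compact family of $C^2$ entire solutions is called \emph{asymptotically stable} if the following holds for every $\delta>0$. Compatible $C^2$ data $(\xi,v)(0)$ that are sufficiently close in $\R\times C^2$ to those of a member generate a global solution. The $\R\times C^1$ distance from its state at time $t$ to the states of the family at time $t$ stays below $\delta$ and tends to zero.

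\subsection{Main results}
Let $M$ be the Mach number of the background just behind the shock and $M_e<M$ its Mach number at the exit. Define
\begin{equation}\label{Theta}
\begin{gathered}
q=\frac{1-M_e}{1+M_e},\qquad r_0=q\,\frac{1-(\gamma-1)M}{1+(\gamma-1)M},\qquad
r_1=q\,\frac{1-M}{1+M}\cdot\frac{3-\gamma-2(\gamma-1)M}{3-\gamma+2(\gamma-1)M},\\
\Theta=r_0+2r_1 .
\end{gathered}
\end{equation}
Both $r_0$ and $r_1$ lie in $(0,1)$. They are the amplitude factors of a short sound pulse over one round trip between the shock and the exit, for a shock held in place and for a freely moving shock, respectively.

\begin{theorem}[Universality]\label{t1}
Assume $\Theta>1$. Let $U\subset\R^n$ be compact, let $F$ be a $C^1$ map near $U$ with $F(U)\subset\operatorname{int}U$, and let $\delta>0$. There exist a wall profile $b$, a period $\T$, a smooth $\T$--periodic $f$, times $0<t_1<\dots<t_n<\T$, a vector $Z^*\in\R^n$ and constants $A,\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$. Write
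\[
Z_k=\big(\xi(k\T+t_1),\dots,\xi(k\T+t_n)\big)-Z^*
\]
for the shock positions sampled in the $k$th period.
\begin{enumerate}
\item[(a)] For every $z\in F(U)$, problem \eqref{euler}, \eqref{data} has a transonic shock solution on $t\ge0$ with $|Z_0-z|<\delta$, $Z_k\in U$ and $|Z_{k+1}-F(Z_k)|<\delta$ for all $k\ge0$.
\item[(b)] Suppose that $F$ is a diffeomorphism onto its image and that $\Lambda\subset U$ is a compact invariant hyperbolic set. Then there is a continuous injection $z\mapsto\mathbf u_z$ of $\Lambda$ into $\cS_\epsilon(A)$, with values in $C^2$, such that
\[
\mathbf u_z(t+\T)=\mathbf u_{F(z)}(t),\qquad |Z_k(\mathbf u_z)-F^k(z)|<\delta\quad(k\in\Z).
\]
\item[(c)] If in addition $\Lambda=\bigcap_{k\ge0}F^k(U)$, then $\{\mathbf u_z:z\in\Lambda\}$ is asymptotically stable.
\end{enumerate}
\end{theorem}

The second theorem shows that $\Theta=1$ is the exact threshold.

\begin{theorem}[Sharpness]\label{t2}
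\leavevmode
\begin{enumerate}
\item[(a)] Assume $\Theta<1$. There is a number $n_0$, depending only on the background, such that for all $b,\T,f,A$ and all sufficiently small $\epsilon$, every compact subset of $\cS_\epsilon(A)$ has topological dimension at most $n_0$. In particular, Theorem~\ref{t1}(b) fails for some $F$.
\item[(b)] Fix $\gamma$ and $M$ such that \eqref{Theta} gives $\Theta<1$ when $M_e$ is replaced by $M$. There is $\iota_0>0$ with the following property. If $\tilde a(L)<(1+\iota_0)\tilde a(\tilde x)$, then for all $b,\T,f$, all large $A$ and all sufficiently small $\epsilon$, the set $\cS_\epsilon(A)$ has exactly one element. This solution is $\T$--periodic and asymptotically stable.
\end{enumerate}
\end{theorem}

\begin{corollary}[Air]\label{cor}
Let $\gamma=7/5$ and $j\ge2$. For every supersonic inflow there are a background, a wall profile and a smooth periodic $f$ such that, for all small $\epsilon$, problem \eqref{euler}, \eqref{data} has simultaneously
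\begin{enumerate}
\item[(i)] $j$ distinct asymptotically stable $\T$--periodic transonic shock solutions;
\item[(ii)] asymptotically stable subharmonic solutions of each order $2,\dots,j$;
\item[(iii)] an asymptotically stable family of solutions on which translation by $\T$ is conjugate to the Smale--Williams solenoid, and hence has positive topological entropy.
\end{enumerate}
\end{corollary}

\begin{remark}
The solutions contain one shock and no other singularity. We know of no earlier proof of chaotic shock motion for the compressible Euler equations. For detonation models such motion has been observed numerically \cite{KFR}. Universality of the incompressible Euler equations on manifolds of high dimension was established by Tao \cite{Tao} and Torres de Lizaur \cite{TdL}, by unrelated methods.
\end{remark}

\begin{remark}
Like the coefficient in the dissipation condition of \cite{QWYZ}, the number $\Theta=r_1+(r_0+r_1)$ is the sum of a reflection term and a term due to the displacement of the shock. For $M_e=M$ and $\gamma\to1$, the condition $\Theta<1$ says that the Mach number ahead of the shock is less than $3$. The condition of \cite{QWYZ} gives $1+\sqrt2$ in this limit. Theorem~\ref{t2}(b) needs no pointwise smallness of $a'/a$.
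\end{remark}

\begin{remark}
Theorem~\ref{t1} does not contradict \cite{QWYZ,ZQY}. Our walls have steep parts, and $a_\epsilon''$ is of order $1/\epsilon$. The theorem shows that under \eqref{div} no smallness condition on the forcing, expressed in terms of $m_a$, $M_a$, $L$, $\T$ and the steady boundary data, can ensure uniqueness or convergence to a periodic motion. We make no claim about forcing that tends to zero in one fixed smooth nozzle, about the case $\Theta=1$, or about multidimensional flow.
\end{remark}

\subsection{A sketch of this paper}
As $\epsilon\to0$ the gas dynamics becomes linear, but the wall profile survives as a nonlinearity. The shock position then solves a scalar neutral delay equation. In suitable variables, the signal $E$ emitted by the shock relaxes towards the incident signal $I$ at a rate proportional to the slope of the wall. One round trip later, the incident signal is essentially $r_1I-(r_0+r_1)E$.

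On a steep part of the wall $E$ tracks $I$, and on a gentle part it holds its value. The exit pressure moves the shock between such parts on a fixed schedule. Holding a value whose sign is opposite to that of $I$ amplifies the signal by the factor $\Theta$. If $\Theta>1$, this pays for all losses. The subsonic region can then store $n$ numbers as short pulses while the shock evaluates a polynomial of them.

Time multiplexing of one nonlinear element in a delay loop is familiar from delay--based computing \cite{App,SY}. There the feedback can be designed. Here it is fixed by the Rankine--Hugoniot conditions, the nonlinearity must be increasing, and the underlying problem is quasilinear.

Section~\ref{s2} contains preliminaries. Section~\ref{s3} derives the energy estimates and the delay equation. Section~\ref{s4} constructs $b$ and the schedule. Theorems~\ref{t1} and \ref{t2} are proved in Sections~\ref{s5} and \ref{s6}.

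\section{Preliminaries}\label{s2}
\subsection{The problem in the scaled variables}
For smooth flows, \eqref{euler} is equivalent to
\begin{equation}\label{inv}
(\log\rho)_t+u\big(\log(a\rho u)\big)_x=0,\qquad u_t+H_x=\frac{c^2}{\gamma-1}S_x,\qquad S_t+uS_x=0 .
\end{equation}
Near the subsonic background, $(\rho,u,p)$ is a smooth function of $(a,V)$. Since $a_t=0$, system \eqref{inv} has the form $V_x+\mathbf B(a,V)V_t=0$, in which $a'$ does not appear. The eigenvalues of $\mathbf B$ are the reciprocals of $\lambda_\pm=u\pm c$ and $\lambda_0=u$.

The Rankine--Hugoniot conditions give the state behind the shock as a smooth function of $a(\chi)$ and $\chi'$. In the variables \eqref{scale} the problem is therefore
\begin{equation}\label{sys}
v_y+Bv_t=0,\qquad \epsilon v(t,\tilde x)=\Gamma\big(\epsilon b(\xi),\epsilon\dot\xi\big),\qquad \Pi\big(\epsilon v(t,L)\big)=\epsilon f(t),
\end{equation}
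where $B=x_y(1-x_t\mathbf B)^{-1}\mathbf B$ with $x=y+\epsilon\xi\psi$. The maps $\Gamma$ and $\Pi$ are smooth, vanish at $0$, and depend only on the background. Let $\Gamma_0,\Pi_0$ be their differentials at $0$. By \eqref{RH} below, $\Gamma_0$ is injective. Hence $\epsilon\dot\xi$ is a smooth function of $\epsilon v(t,\tilde x)$ that vanishes at $0$.

We have $a_\epsilon(x)=\tilde a(y+\epsilon\sigma)$ with $\sigma=\xi\psi+(b-\mathrm{id})\big((y-\tilde x)/\epsilon+\xi\psi\big)$. Thus $B$ is a smooth function of $y$ and $\epsilon(\sigma,\xi,\dot\xi,v)$, and it equals $B_0(y)=\mathbf B(\tilde a(y),\tilde V)$ when the latter vector vanishes. If $|\xi|+|v|+|v_t|\le A$, it follows that
\begin{equation}\label{coef}
|B-B_0|+|B_t|\le C\epsilon,\qquad |\partial_y(B-B_0)|\le\varrho(y):=C\epsilon+C\mathbf 1_{[\tilde x,\tilde x+C\epsilon]}(y),
\end{equation}
with $C=C(b,A)$. Note that $\int\varrho\,dy=O(\epsilon)$, and that time derivatives of $\sigma$ produce no negative power of $\epsilon$.

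We use the classical local theory \cite{LY}. Compatible $C^j$ data give a unique local $C^j$ solution. It can be continued as long as its $C^1$ norm stays bounded and its state stays in a fixed small neighborhood of the background.

\subsection{The wave decomposition}
In linearized formulas, $\rho,u,p,c$ denote background values. Recall that $u_y<0$ and $(c^2)_y=-(\gamma-1)uu_y$. Let $w=(w_1,w_2,w_3)$ be a variation of $V$, and let $p',u'$ be the corresponding variations of $p,u$ at fixed $a$. Put
\begin{gather*}
\cB=w_2-\frac{c^2w_3}{\gamma-1}=\frac{p'}{\rho}+uu',\qquad \cM=w_1+w_3=\frac{p'}{\rho c^2}+\frac{u'}{u},\\
W_0=w_3,\qquad W_\pm=\cB\pm uc\,\cM=\Big(1\pm\frac uc\Big)\Big(\frac{p'}{\rho}\pm cu'\Big).
\end{gather*}
By \eqref{inv}, the system $w_y+B_0w_t=0$ reads
\begin{equation}\label{lin}
\cB_y+u'_t=uu_yW_0,\qquad \cM_y+\frac{p'_t}{\rho c^2u}=0,\qquad \partial_yW_0+\frac{\partial_tW_0}{u}=0 .
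\end{equation}
The right side of the first equation is the conversion of entropy waves into sound described in \cite{MC}. It follows that
\begin{gather}
\partial_yW_\pm+\frac{\partial_tW_\pm}{\lambda_\pm}=\frac{(uc)_y}{2uc}(W_\pm-W_\mp)+uu_yW_0,\label{waves}\\
W_-+qW_+=\frac{2(1-M_e)}{\rho}\,\Pi_0w\qquad\text{at }y=L.\label{exit}
\end{gather}

\subsection{Hyperbolic sets}
Let $\Lambda$ be as in Theorem~\ref{t1}(b). We need the following standard facts; see \cite[Sections 6.4, 18.1, 18.2]{KH}.
\begin{enumerate}
\item[(H1)] Every map sufficiently $C^1$--close to $F$ has a hyperbolic set conjugate to $\Lambda$ by a homeomorphism close to the identity. If $\Lambda=\bigcap F^k(U)$, the new set has the same property.
\item[(H2)] There is $C_*$ such that, for every orbit $(z_k)$ in $\Lambda$, the operator $(\zeta_k)\mapsto(\zeta_{k+1}-DF(z_k)\zeta_k)$ on $\ell^\infty(\Z)$ has an inverse of norm at most $C_*$. By contraction, for small $e\in\ell^\infty$ the equation $\zeta_{k+1}=F(\zeta_k)+e_k$ has a solution with $|\zeta_k-z_k|\le2C_*\|e\|_\infty$ that depends continuously on $e$.
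\item[(H3)] $F|_\Lambda$ is expansive.
\item[(H4)] If $\Lambda=\bigcap F^k(U)$ and $\delta_1>0$, then every sequence $(Z_k)_{k\in\Z}$ in $U$ with sufficiently small $\sup|Z_{k+1}-F(Z_k)|$ stays within $\delta_1$ of an orbit in $\Lambda$.
\end{enumerate}

\section{Dissipation and Feedback at the Shock Boundary}\label{s3}
No assumption on $\Theta$ is made in this section.

\subsection{Shock boundary conditions}
We compute $w=\Gamma_0(e_0,s)$. Here $s$ is the variation of the shock speed, and $\log a$ varies by $e_0\tilde a'/\tilde a$. The vector $V$ does not vary ahead of the shock. Linearizing the jump conditions for mass, energy and momentum gives
\[
w_1=\frac{[\rho]}{\rho u}s,\qquad w_2=-\frac{[p]}{\rho u}s,\qquad \rho u^2w_1+\rho\cB+[p]\frac{\tilde a'}{\tilde a}e_0=0,
\]
where unbracketed quantities are taken at $\tilde x+$. The steady jump relations are
\[
\frac{[p]}{\rho c^2}=\frac{2(1-M^2)}{\gamma+1},\qquad \frac{[\rho]}{\rho}=\frac{2(1-M^2)}{2+(\gamma-1)M^2}.
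\]
Put $X=\frac{[p]\tilde a'}{\rho c^2\tilde a}e_0$ and $Y=\frac{[\rho]}{(\gamma+1)\rho u}s$. These are positive multiples of $e_0$ and $s$. We obtain
\begin{equation}\label{RH}
\begin{gathered}
\cB/c^2=-X-(\gamma+1)M^2Y,\qquad W_0=(\gamma-1)\big(X-2(1-M^2)Y\big),\\
\cM=(\gamma-1)X+\big(3-\gamma+2(\gamma-1)M^2\big)Y,
\end{gathered}
\end{equation}
and therefore
\begin{equation}\label{RHW}
W_\pm/c^2=-\big(1\mp(\gamma-1)M\big)X\pm M(1\mp M)\big(3-\gamma\mp2(\gamma-1)M\big)Y .
\end{equation}

\subsection{Energy estimates}
Consider the quadratic form
\[
Q=\frac{\gamma-1}{2}\Big(\frac{\cB^2}{c^2}+u^2\cM^2\Big)+2\cB\cM+\frac{\gamma+1}{4(\gamma-1)}u^2W_0^2=\sum_{i\in\{-,0,+\}}Q_iW_i^2 .
\]
Here $Q_\pm=\frac{\gamma-1}{4c^2}\pm\frac1{2uc}$, so that $Q_i/\lambda_i>0$ for each $i$.

\begin{lemma}\label{flux}
Solutions of \eqref{lin} satisfy
\begin{equation}\label{Qid}
\partial_t\sum_i\frac{Q_i}{\lambda_i}W_i^2+\partial_yQ
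=uu_y\Big[\frac12\Big(\frac{\gamma-1}{c^2}\cB+W_0\Big)^2+\frac{\big((\gamma-1)\cM+W_0\big)^2}{\gamma-1}\Big]\le0 .
\end{equation}
At $y=L$, the form $Q$ is positive definite on $\ker\Pi_0$. At $y=\tilde x$, it is negative on the vectors $\Gamma_0(1,0)$ and $\Gamma_0(0,1)$.
\end{lemma}
\begin{proof}
Since $Q$ is diagonal in $W$, the terms of $\partial_yQ$ that contain time derivatives cancel the first term of \eqref{Qid}. The remaining terms are found by substituting $\cB_y=uu_yW_0$, $\cM_y=\partial_yW_0=0$ and $(c^2)_y=-(\gamma-1)uu_y$. This gives \eqref{Qid}. On $\ker\Pi_0$ we have $\cB=u^2\cM$, which proves the second assertion.

For $(X,Y)=(1,0)$, formula \eqref{RH} and $\gamma\le5/3$ give
\[
\frac{Q}{(\gamma-1)c^2}=-\frac32+\Big(\frac{(\gamma-1)^2}{2}+\frac{\gamma+1}{4}\Big)M^2<0 .
\]
For $(X,Y)=(0,1)$ we have $(\gamma+1)/2\le\cM\le\gamma+1$, and so
\[
\frac Q{u^2}=\frac{\gamma-1}{2}\big((\gamma+1)^2M^2+\cM^2\big)-2(\gamma+1)\cM+(\gamma^2-1)(1-M^2)^2\le(\gamma+1)(\gamma^2-3)<0.\qedhere
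\]
\end{proof}

We turn $Q$ into a strict Lyapunov functional, in the manner of \cite{CBA}, for the problem
\begin{equation}\label{linG}
w_y+Bw_t=G,\qquad w(t,\tilde x)=\Gamma_0(e_0,s)+e_1,\qquad \Pi_0w(t,L)=e_2 .
\end{equation}

\begin{lemma}\label{energy}
Let $B\in C^1$ satisfy \eqref{coef} with $\epsilon$ small. There is a functional $\cE(t)$, equivalent to $\|w(t)\|_{L^2}^2$, such that continuous solutions of \eqref{linG} satisfy
\[
\cE'+c_0\big(\cE+s^2+|w(t,\tilde x)|^2+|w(t,L)|^2\big)\le C\big(\|G\|_{L^2}^2+|e_0|^2+|e_1|^2+|e_2|^2\big).
\]
All constants in the conclusion depend only on the background.
\end{lemma}
\begin{proof}
Define $W_i$ by left eigenvectors of $B$ that depend smoothly on $(y,B-B_0)$ and reduce to the previous ones when $B=B_0$. Let $1/\lambda_i$ now be the eigenvalues of $B$. By \eqref{coef}, the right sides of the equations for $W_i$ change by $O(\varrho|W|+|G|)$. Multiply these equations, which hold along characteristics, by $2(Q_i-\nu)W_i$, where $\nu(y)\ge0$ is small. By \eqref{Qid},
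\[
\partial_t\sum\frac{Q_i-\nu}{\lambda_i}W_i^2+\partial_y\sum(Q_i-\nu)W_i^2\le\big(C_1(\nu+\varrho)-\nu'\big)|W|^2+C|G||W| .
\]
Choose $\nu'=C_1(\nu+\varrho)+\nu_0$ and $\nu(\tilde x)=0$. Then $\nu\le C(\nu_0+\int\varrho)$, which is small if the constant $\nu_0>0$ and $\epsilon$ are small. Integrate in $y$. By Lemma~\ref{flux}, for some $c'>0$,
\[
Q|_{\tilde x}\le-c'(s^2+|w|^2)+C(|e_0|^2+|e_1|^2),\qquad Q|_L\ge c'|w|^2-C|e_2|^2 .
\]
These inequalities survive the small changes of the weights and eigenvectors.
\end{proof}

Thus the shock position controls the whole flow. Put
\[
\fn_j(t)=\|\partial_t^jv(t)\|_{L^2}+\sum_{i<j}\|\partial_t^iv(t)\|_{L^\infty}.
\]

\begin{lemma}\label{apriori}
Let $j\in\{2,3\}$. Given $b$ and $A$, there is $A'$ such that the following holds for small $\epsilon$. If a $C^j$ solution of \eqref{sys} on $[t_0,T]$ satisfies $|\xi|\le A$, $\|f\|_{C^j}\le A$ and $\fn_j(t_0)\le A$, then $\fn_j\le A'$ on $[t_0,T]$. Here $f$ need not be periodic.
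\end{lemma}
\begin{proof}
Assume $\fn_j\le A'$. By continuity it suffices to deduce, for $\epsilon$ small depending on $A'$, a bound that is independent of $A'$. Apply Lemma~\ref{energy} to
\[
w=\partial_t^iv,\qquad s=\xi^{(i+1)},\qquad e_0=\partial_t^i\,b(\xi),\qquad 0\le i\le j.
\]
Recall that $\dot\xi$ is a function of $v(t,\tilde x)$. Each term of $G=-[\partial_t^i,B]v_t$, of $e_1$ and of $e_2-f^{(i)}$ carries a factor $\epsilon$ and contains at most one derivative of $v$ of order $j$. The terms with such a derivative occur only for $i=j$, and are absorbed by the left side. Hence
\[
\cE_i'+\frac{c_0}{2}\big(\cE_i+|\xi^{(i+1)}|^2\big)\le C\big(1+A^2+|\partial_t^i\,b(\xi)|^2\big).
\]
We show by induction on $i$ that $\cE_i$, and the integrals of $|\xi^{(i+1)}|^2$ over unit intervals, are bounded independently of $A'$. This is clear for $i=0$. Suppose it holds up to level $i$. The equation and Sobolev's inequality in $y$ bound $\partial_t^lv$ in $L^\infty$ for $l<i$, and hence $\xi^{(l)}$ for $l\le i$. If $i<j$, it follows that $|\partial_t^{i+1}b(\xi)|\le C(1+|\xi^{(i+1)}|)$, which gives level $i+1$. Level $j$ bounds $\fn_j$.
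\end{proof}

For fixed $\epsilon$, bounds on $\xi$ and $\fn_j$ control all derivatives of $v$ of order $j$ in $L^\infty_tL^2_y$. Families of solutions with such bounds are therefore precompact in $C^{j-1}_{\rm loc}$.

Next take two solutions with $|\xi^i|+|v^i|+|v^i_t|\le A$ and exit data $f^i$, $i=1,2$. Put $\eta=\xi^1-\xi^2$ and $w=v^1-v^2$. Then \eqref{linG} holds with the matrix $B$ of the first solution, $s=\dot\eta$ and $e_0=b(\xi^1)-b(\xi^2)$. The terms $G$, $e_1$ and $e_2-(f^1-f^2)$ are $O(\epsilon)(|w|+|\eta|+|\dot\eta|)$. So
\begin{equation}\label{diff}
\cE'+\frac{c_0}2\big(\cE+\dot\eta^2+|w(t,\tilde x)|^2+|w(t,L)|^2\big)\le C\big(\eta^2+|f^1-f^2|^2\big).
\end{equation}
Gronwall's inequality for $\cE+\eta^2$ gives continuous dependence on bounded time intervals.

\subsection{Reformulation as a delay equation}
Define the travel times
\[
\tau_-=\int_{\tilde x}^L\frac{dy}{c-u},\qquad \tau=\tau_-+\int_{\tilde x}^L\frac{dy}{c+u},\qquad \tau_*=\tau_-+\int_{\tilde x}^L\frac{dy}{u}.
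\]
We write $\delta_t$ for the unit mass at $t$.

\begin{lemma}\label{delay}
There are $\kappa,\kappa'>0$ and functions $K_0,K_1\in L^1$ supported in $[0,\tau_*]$, depending only on the background, such that the measures
\[
\mu_0=\delta_0+r_0\delta_\tau+K_0,\qquad \mu_1=\delta_0-r_1\delta_\tau+K_1
\]
have the following properties.
\begin{enumerate}
\item[(i)] Solutions of \eqref{linG} with $B=B_0$ satisfy
\[
\big|(\mu_1*s+\kappa\mu_0*e_0)(t)+\kappa'e_2(t-\tau_-)\big|\le C\sup_{[t-\tau_*,t]}|e_1|+C\int_{\tilde x}^L\sup_{[t-\tau_*,t]}|G(\cdot,y)|\,dy .
\]
\item[(ii)] $\mu_0$ has a convolution inverse $\mu_0^{-1}$ supported in $[0,\infty)$, and $e^{\alpha t}\mu_0^{-1}$ is a finite measure for small $\alpha\ge0$.
\item[(iii)] For fixed $\gamma$ and $M$, the $L^1$ norms of $K_0,K_1$ tend to zero as $\tilde a(L)/\tilde a(\tilde x)\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $y$ as the evolution variable. By \eqref{waves}, the unknowns $W_\pm/\sqrt{uc}$ and $W_0$ solve transport equations with purely off--diagonal coupling. Solve them by Picard iteration from $y=\tilde x$. The values at $y=L$ are convolutions in $t$ of the values at $\tilde x$ with a series of measures, which converges in total variation.

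The zeroth term is pure transport. Every other term is an integral over broken characteristics. Since the three speeds are distinct, the travel time has nonzero derivative with respect to each break point, so these terms are absolutely continuous. Their total mass is bounded by $\exp(\|\text{coupling}\|_{L^1})-1$.

Now evaluate \eqref{exit} at time $t-\tau_-$. Its domain of dependence lies within the times $[t-\tau_*,t]$. Pure transport contributes a positive multiple of $W_-(t,\tilde x)+qW_+(t-\tau,\tilde x)$. By \eqref{RHW} and \eqref{Theta}, this is a negative multiple of
\[
\big(1+(\gamma-1)M\big)\big(X(t)+r_0X(t-\tau)\big)+M(1+M)\big(3-\gamma+2(\gamma-1)M\big)\big(Y(t)-r_1Y(t-\tau)\big).
\]
Duhamel's formula for $G$ and $e_1$ completes the proof of (i). In units with $c(\tilde x+)=1$, the $L^1$ norm of the coupling is $O(\log(\tilde a(L)/\tilde a(\tilde x)))$ when the area ratio is near $1$. This gives (iii).

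Suppose that the Laplace transform of $\mu_0$ vanishes at some $\lambda$ with $\operatorname{Re}\lambda\ge0$. By (i), the solution $w=e^{\lambda t}\hat w(y)$ of \eqref{lin} with $\hat w(\tilde x)=\Gamma_0(1,0)$ has $\Pi_0w(t,L)=0$. Apply \eqref{Qid} to its real and imaginary parts, add, and integrate:
\[
2\operatorname{Re}\lambda\int\sum\frac{Q_i}{\lambda_i}|W_i|^2\,dy+Q|_L-Q|_{\tilde x}\le0 .
\]
By Lemma~\ref{flux} the left side is positive, a contradiction.

The Paley--Wiener theorem \cite[Chapter 2]{GLS} states that $\delta_0+K$, with $K\in L^1(0,\infty)$, has an inverse of the same form if its Laplace transform has no zero in $\operatorname{Re}\lambda\ge0$. It applies to $(\delta_0+r_0\delta_\tau)^{-1}*\mu_0$, so $\mu_0$ is invertible among finite measures on $[0,\infty)$. Invertibility is an open condition, and $e^{\alpha t}\mu_0\to\mu_0$ in norm as $\alpha\to0$. This proves (ii).
\end{proof}

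In particular, a solution of \eqref{sys} on $(-\infty,T]$ with $|\xi|+|v|+|v_t|\le A$ satisfies
\begin{equation}\label{NDE}
\mu_1*\dot\xi+\kappa\,\mu_0*b(\xi)=-\kappa'f(\cdot-\tau_-)+O(\epsilon).
\end{equation}
We shall bring this equation, and its linearizations, into the form
\begin{equation}\label{L}
\mu_0*E+\mu_1*\eta=\ell,\qquad \dot E=\beta(t)\eta+\cN,\qquad \beta\ge0 .
\end{equation}
With $I=\eta+E$, system \eqref{L} says that $\dot E=\beta(I-E)+\cN$ and
\begin{equation}\label{round}
I(t)=r_1I(t-\tau)-(r_0+r_1)E(t-\tau)+\ell(t)-(K_0*E+K_1*\eta)(t).
\end{equation}
Since $E=\mu_0^{-1}*(\ell-\mu_1*\eta)$, there are fixed $K_2,K_3$ with $e^{\alpha t}K_i\in L^1$ such that
\begin{equation}\label{K23}
K_0*E+K_1*\eta=K_2*\eta+K_3*\ell .
\end{equation}

Fix $\alpha\in(0,c_0/4)$ as in Lemma~\ref{delay}(ii). The next lemma transfers statements about \eqref{L} to the Euler equations.

\begin{lemma}\label{limit}
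Fix $b$, $A$ and $T\in\{0,\infty\}$. For a sequence $\epsilon\to0$, let $(\xi^1_\epsilon,v^1_\epsilon)$ and $(\xi^2_\epsilon,v^2_\epsilon)$ be entire solutions with $|\xi|+|v|+|v_t|\le A$ and a common exit pressure. Suppose that $\eta_\epsilon=(\xi^1_\epsilon-\xi^2_\epsilon)/d_\epsilon$, with $d_\epsilon>0$, satisfies $|\eta_\epsilon(t)|\le1+e^{-\alpha t}$ for $t\le T$. Then, along a subsequence, $\xi^1_\epsilon,\xi^2_\epsilon,\eta_\epsilon$ converge locally uniformly on $t\le T$ to functions $\xi^1,\xi^2,\eta$. The limit $\eta$ solves \eqref{L} with
\[
\ell=\cN=0,\qquad E=-\mu_0^{-1}*\mu_1*\eta,\qquad \beta=\kappa\int_0^1b'\big(\xi^2+\theta(\xi^1-\xi^2)\big)\,d\theta .
\]
\end{lemma}
\begin{proof}
Put $w=(v^1_\epsilon-v^2_\epsilon)/d_\epsilon$ and integrate \eqref{diff} from $-\infty$. On bounded time intervals, $w$ is bounded in $L^2$, and so are its traces and $\dot\eta_\epsilon$. The Arzel\`a--Ascoli theorem gives the convergence. Moreover,
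\[
w_y+B_0w_t=\partial_t\big((B_0-B)w\big)+B_tw+G,
\]
and $(B_0-B)w$, $B_tw+G$, $e_1$, $e_2$ all tend to zero in $L^2_{\rm loc}$. Mollify in $t$ with a kernel supported in $(0,1)$, apply Lemma~\ref{delay}(i), and let $\epsilon\to0$. This gives $\mu_1*\dot\eta+\mu_0*(\beta\eta)=0$ in distributions. Convolution with $\mu_0^{-1}$ finishes the proof.
\end{proof}

\section{Construction of the Wall and the Reference Motion}\label{s4}
In this section $\Theta>1$, and $F:\R^n\to\R^n$ is a polynomial map with $F(0)=0$. We fix $R_0>1$ and put $\omega=1+r_1/r_0>1$. Note that $r_0(2\omega-1)=\Theta$.

\subsection{A program for a polynomial map}
A \emph{gate} is the time--one map $\phi$ of an equation $\dot\eta=-g(\eta)$, where $g$ is smooth, $g(0)=0$, $g'>0$ and $g''$ has compact support. A \emph{step} acts on a finite list of numbers by
\begin{equation}\label{step}
(x_0,\dots,x_p)\mapsto(x_0,y_1,x_1,\dots,y_p,x_p),\qquad y_i=x_i-\omega\phi_i(x_i-x_{i-1}),
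\end{equation}
with gates $\phi_i$, and then deletes or repeats prescribed entries without changing their order. The surviving copies of $y_i$ and $x_i$ are the \emph{children} of $x_i$. A \emph{program} is a finite sequence of steps.

For $z\in\R^n$ let $\mathbf x(z)=(x_0,\dots,x_{n-1})$, where $x_{i-1}=-(z_i+\dots+z_n)$. Thus $z$ is the vector of consecutive differences of the list $(\mathbf x(z),0)$.

\begin{lemma}\label{program}
There are programs with an arbitrarily large number $N$ of steps that map $(\mathbf x(z),0)$ to $(-r_0)^{-N}\mathbf x(F(z))$ for all $|z|\le R_0$, and in which every output entry descends from the last input entry.
\end{lemma}
\begin{proof}
\emph{Step 1. Linear operations.} Linear gates insert $x'+s(x-x')$ between neighbors $x,x'$, for any $s\in(0,\omega)$. Repeating this between the new entry and $x'$ multiplies the values of $s$, so every $s>0$ is available. If we insert $y=2x-x'$ and then work between $x$ and $y$, we obtain every $s<2$. Hence any affine combination of two neighbors can be inserted between them.

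In particular, with $\bar x=(x+x')/2$, we can pass from $(x,x')$ to $(x,\bar x,x')$, then to $(x,x',\bar x,x,x')$, and by deletion to $(x',x)$. So entries can be permuted. In the presence of a zero entry, all linear combinations can be formed.

\emph{Step 2. Polynomials.} Take $g(\eta)=(\eta+\eta^2)\log2$ for $|\eta|\le1/4$. Its gate is $\phi(d)=d/(2+d)$ for $|d|\le1/4$, and
\[
d^2=4\phi\big(-\phi(d)-\phi(-d)\big).
\]
Applying \eqref{step} to $(0,d)$ and using Step 1 produces $\phi(d)$. After scaling, we can therefore square any bounded entry. So we can form any polynomials in $z$ without constant term, exactly on $|z|\le R_0$.

Repeat the last zero in the first step and leave its last copy untouched. Write $\mathbf x(F(z))=(f_0,\dots,f_{n-1})$. After some number $N_1$ of steps we reach
\[
(0,f_0,0,f_1,\dots,0,f_{n-1},0).
\]

\emph{Step 3. Amplification.} Choose $s\in(1,\omega)$ with $r_0(2s-1)>1$. This is where $\Theta>1$ is used. Let $m$ be large and repeat every zero $m+1$ times, which does not change $N_1$. Perform $m$ steps with $y_i=(1-s)x_i+sx_{i-1}$, keeping only the $y_i$.

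Each $f_i$ spreads over $m+1$ entries with the weights $\binom ml(1-s)^{m-l}s^l$, and a zero remains on both sides of each block. One of the weights, say $\Omega$, satisfies $|\Omega|\ge(2s-1)^m/(m+1)$. By deletion we obtain $(0,\Omega f_0,0,\dots,\Omega f_{n-1},0)$.

Put $N=N_1+m+1+n$. Then $|\Omega|r_0^N\to\infty$ as $m\to\infty$. For large $m$ there is thus $s'\in(0,\omega)$ with $(1-s')\Omega=(-r_0)^{-N}$. One more step gives $(-r_0)^{-N}(f_0,\dots,f_{n-1},0)$, and the last zero still descends from the last input entry.

\emph{Step 4. Transfer.} The linear gate with $s=1$ inserts a copy of an entry as a child of its right neighbor. Apply it to $f_{n-1},\dots,f_0$ in turn, deleting the old copy each time. This takes $n$ steps. In the last one, also delete the zero.
\end{proof}

\subsection{Running the program in the delay equation}
Fix such a program. To each entry present after $j$ steps we assign a closed interval of a $\theta$--axis, called its \emph{cell} of level $j$. Cells of one level are disjoint and ordered like the entries. The last input entry has the cell $[2,3]$. If $x_i$ has the cell $J_i$, then the copies of $y_i$ receive cells in the interior of the middle third of $J_i$, and the copies of $x_i$ receive cells in the interior of its last third.

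The cells that descend from $[2,3]$ can be chosen first. They include all cells of level $N$. We take the translates of the latter by $-2$, which lie in $(0,1)$, as the cells of the first $n$ input entries.

For small $h>0$ put
\[
\T=N\tau+2h,\qquad t_{k,j}(\theta)=k\T+j\tau+h\theta,\qquad\text{so that}\quad t_{k,N}(\theta)=t_{k+1,0}(\theta-2).
\]
In period $k$ we place the cells of level $j$ on the time axis by $t_{k,j}$. The output cells of one period are then the first $n$ input cells of the next.

Let $0\le j<N$, let $J_0,\dots,J_p$ be the cells of level $j$ in some period, and let $i\ge1$. The first third of $J_i$ is called a \emph{kick}. The gap between $J_{i-1}$ and $J_i$, and the middle third of $J_i$, are called \emph{holds}. All other times are \emph{tracking} times. A bounded function $\beta\ge0$ is \emph{admissible} if
\[
\beta=h^{-2}\ \text{at tracking times},\qquad \int\beta\,dt\le4h\ \text{over each hold}.
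\]

Let $t_1<\dots<t_n$ be the starting times of the kicks of level $0$ in period $0$, and put $Z_k=(\eta(k\T+t_i))_{i=1}^n$. Let $\ell_z$ be a smooth function supported in $(0,h)$ that equals the entries of $\mathbf x(z)$ on the first $n$ input cells of period $0$. We take it linear in $z$, with $|\ell_z|\le C|z|$.

Below, $\|\cdot\|$ is the supremum norm on $(-\infty,T]$, with $T\le\infty$, and all statements refer to times $t\le T$. The symbol $o(\cdot)$ refers to $h\to0$. It is uniform in everything except the background and the program.

\begin{lemma}\label{machine}
Let $(\eta,E)$ be a bounded continuous solution of \eqref{L} on $(-\infty,T]$, with $\beta$ admissible and $\ell=\ell_z$. Put $\Sigma=\|I\|+\|\cN\|+|z|$. For the cells $J_i$ of a level $j<N$, let $X_i$ be the value of $I$ at the left endpoint of $J_i$.
\begin{enumerate}
\item[(i)] The oscillation of $I$ on each cell is $o(\Sigma)$, and $I=o(\Sigma)$ on each $t_{k,0}([2,3])$.
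\item[(ii)] At the start of the kick in $J_i$ we have $\eta=X_i-X_{i-1}+o(\Sigma)$. The value $\eta_i$ of $\eta$ at its end satisfies
\[
\eta_i=\vartheta_i(X_i-X_{i-1})+o(\Sigma),\qquad \vartheta_i=\exp\Big(-\int_{\rm kick}\beta\,dt\Big).
\]
\item[(iii)] At the next level, $I-\ell_z=-r_0X_i+o(\Sigma)$ on the cells of the copies of $x_i$, and $I-\ell_z=-r_0(X_i-\omega\eta_i)+o(\Sigma)$ on those of $y_i$.
\item[(iv)] For small $h$ we have $\|\eta\|+\|I\|\le C_0(\sup_k|Z_k|+\|\cN\|+|z|)$, where $C_0$ depends only on the background and the program.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1. One round trip.} Kicks and holds lie in windows of length $3h$ that are about $\tau$ apart. Solving the equation for $E$ gives
\begin{equation}\label{avg}
E(t)=\int_{-\infty}^tI\,d\pi_t+O(h)\|\cN\|,\qquad d\pi_t(s)=\beta(s)\exp\Big(-\int_s^t\beta\Big)ds .
\end{equation}
Here $\pi_t$ is a probability measure, and it gives mass $O(h)$ to the holds. In particular $\|E\|+\|\eta\|\le C\Sigma$.

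At tracking times, $\eta=h^2(\dot E-\cN)$. Hence the integral of $\eta$ over any interval of length at most $1$ is $O(h)\Sigma$. Approximating $K_2$ in $L^1$ by step functions, we get $K_2*\eta=o(\Sigma)$. Also $K_3*\ell_z=o(\Sigma)$. By \eqref{round} and \eqref{K23},
\begin{equation}\label{rec}
(I-\ell_z)(t+\tau)=r_1I(t)-(r_0+r_1)E(t)+o(\Sigma)=-r_0\big(I(t)-\omega\eta(t)\big)+o(\Sigma).
\end{equation}

\emph{Step 2. Decay away from the windows.} Call $t$ \emph{quiet} if it lies in no interval $t_{k,j}([0,7/2])$ with $0\le j<N$. Then $[t-h/2,t]$ consists of tracking times, and $\ell_z$ vanishes there. Let
\[
\mathsf R=r_1\delta_0-(r_0+r_1)h^{-2}e^{-s/h^2}\mathbf 1_{s>0}\,ds .
\]
If $t$ is quiet, \eqref{avg} and \eqref{rec} give $(I-\ell_z)(\cdot+\tau)=\mathsf R*I+o(\Sigma)$ on $[t-h/4,t]$. Each fixed power $\mathsf R^{*m}$ has total variation $o(1)$ outside $[0,h/4]$. Induction therefore gives, for fixed $m$,
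\begin{equation}\label{quiet}
|(I-\ell_z)(t)|\le\|\mathsf R^{*m}\|_{TV}\|I\|+o(\Sigma)\qquad\text{if $t-\tau,\dots,t-m\tau$ are quiet.}
\end{equation}

By scaling, $\|\mathsf R^{*m}\|_{TV}$ does not depend on $h$. The Fourier transform of $\mathsf R$ takes its values on the circle with diameter $[-r_0,r_1]$. So the spectral radius of $\mathsf R$ in the algebra $\mathbb C\delta_0\oplus L^1(\R)$ is $\max(r_0,r_1)<1$, and $\|\mathsf R^{*m}\|_{TV}\to0$.

Let $t=t_{k,0}(\theta)$ with $2\le\theta\le8$. The times $t-\tau,\dots,t-m\tau$ have the form $t_{k',j}(\theta')$ with $0\le j<N$ and $4\le\theta'\le8+2m$. They are quiet when $h$ is small. Since $m$ is arbitrary,
\begin{equation}\label{fresh}
I=o(\Sigma)\qquad\text{on } t_{k,0}([2,8]).
\end{equation}

\emph{Step 3. The cells.} Let $J'$ be the cell of a child of an entry with cell $J$, so that $J'-\tau\subset J$. If $J'-\tau$ lies in a hold, then $E$ varies on it by $O(h)\Sigma$. Otherwise it lies in the interior of the last third of $J$, where by \eqref{avg} the function $E$ is within $o(\Sigma)$ of the interval $I(J)$. Since $\ell_z$ is constant on cells, \eqref{rec} gives in both cases
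\[
\operatorname{osc}_{J'}I\le\Theta\operatorname{osc}_JI+o(\Sigma).
\]
Every cell descends in at most $2N$ generations from some $t_{k,0}([2,3])$. Thus \eqref{fresh} implies (i).

At the right end of $J_{i-1}$ we now have $E=X_{i-1}+o(\Sigma)$, and this persists through the gap. On the kick, $I=X_i+o(\Sigma)$ and $\dot E=\beta(I-E)+\cN$, which gives (ii). On the following hold, $\eta=\eta_i+o(\Sigma)$. On the intervals $J'-\tau$ inside the last third, $\eta=o(\Sigma)$. So (iii) follows from \eqref{rec}.

\emph{Step 4. The global bound.} Let $I_*$ be the supremum of $|I|$ over all cells. By (i) and (ii), the values on the input cells of period $k$ are $(\mathbf x(Z_k),0)+o(\Sigma)$. Since $0\le\vartheta_i\le1$, (iii) gives
\[
I_*\le C\big(\sup_k|Z_k|+|z|\big)+o(\Sigma).
\]
If $T$ falls among the input cells of a period, these are estimated as output cells of the previous one.

Fix $m_1$ with $\|\mathsf R^{*m_1}\|_{TV}\le1/2$. Let $h'$ be a fixed multiple of $h$ that is smaller than $h/(m_1+3N)$ and than one third of every cell. The measure $\pi_t$ gives mass $o(1)$ to the times that are followed, before $t$, by a tracking interval of length $h'$. Every maximal tracking interval ends at the right end of a cell, and kicks lie in cells. Hence, up to mass $o(1)$, $\pi_t$ is carried by $[t-h',t]$ and the cells. By \eqref{rec},
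\begin{equation}\label{crude}
|I(t+\tau)|\le\Theta\max\Big\{I_*,\max_{[t-h',t]}|I|\Big\}+C|z|+o(\Sigma).
\end{equation}

Take any $t$. If $t-\tau,\dots,t-m_1\tau$ are quiet, \eqref{quiet} gives $|I(t)|\le\frac12\|I\|+C|z|+o(\Sigma)$. Otherwise $t-i_0\tau=t_{k,j}(\theta)$ with $i_0\le m_1$, $j<N$ and $0\le\theta\le7/2$. For $i=i_0+j+2N$ we have $t-i\tau=t_{k-2,0}(\theta+4)$. Applying \eqref{crude} $i$ times and then \eqref{fresh} gives $|I(t)|\le C(I_*+|z|)+o(\Sigma)$. Taking the supremum over $t$ and absorbing the terms in $\|I\|$ proves (iv).
\end{proof}

\subsection{The wall profile}
Put $R=2C_0(2R_0+1)$. We list finitely many increasing functions $G_\iota$ that vanish at $0$. The first two are $G_0(\eta)=h^{-2}\eta$ and $G_1(\eta)=\eta$. For each kick of one period, of level $j$ and length $l$, whose gate is generated by $g$, we add
\[
G_\iota(\eta)=l^{-1}(-r_0)^jg\big((-r_0)^{-j}\eta\big).
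\]
Choose a wall profile with
\begin{equation}\label{wall}
\kappa\big(b(3R\iota+\eta)-b(3R\iota)\big)=G_\iota(\eta)\qquad\text{for }|\eta|\le R\text{ and all }\iota .
\end{equation}
This is possible because the intervals involved are disjoint, and the values $b(3R\iota)$ may increase as fast as we like.

Next choose a smooth $\T$--periodic \emph{reference motion} $\xi^*$. It equals $0$ at tracking times and $3R\iota$ on the kick with index $\iota$. On each hold it equals $3R$, except on a set of length at most $h/(\kappa\sup b')$. By \eqref{wall}, whenever $|\eta^1|,|\eta^2|\le R$, the function
\begin{equation}\label{beta}
\beta=\kappa\int_0^1b'\big(\xi^*+\eta^2+\theta(\eta^1-\eta^2)\big)\,d\theta
\end{equation}
is admissible. We consider the nonlinear system
\begin{equation}\label{NL}
E=\mu_0^{-1}*(\ell_z-\mu_1*\eta),\qquad \dot E=\kappa\big(b(\xi^*+\eta)-b(\xi^*)\big)+\cN .
\end{equation}

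\begin{proposition}\label{prop}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\eta$ solve \eqref{NL} on $(-\infty,T]$ with $\|\eta\|\le R$, $\|\cN\|\le1$ and $|z|\le R_0$. Whenever $|Z_k|\le R_0$,
\[
Z_{k+1}=F(Z_k)+\mathbf 1_{k=-1}\,z+o(1).
\]
If $|Z_k|\le R_0$ for all $k$, then $\|\eta\|\le R/2$.
\item[(ii)] Let $\eta^1,\eta^2$ be two such solutions on $\R$ with $z=0$. Suppose that their samples lie within $\delta_1\le1$ of points $z_k$ with $|z_k|\le R_0-1$. Let $\eta$ be a bounded solution of \eqref{L} on $\R$, with $\ell=\cN=0$ and $\beta$ given by \eqref{beta}. Then its samples $\zeta_k$ satisfy
\[
|\zeta_{k+1}-DF(z_k)\zeta_k|\le\big(C_2\delta_1+o(1)\big)\sup_l|\zeta_l|,\qquad \|\eta\|\le C_0\sup_l|\zeta_l|,
\]
where $C_2$ depends only on the background and the program.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Lemma~\ref{machine} applies with \eqref{beta} for the pair $(\eta,0)$. By the first equation of \eqref{NL}, $\Sigma$ is bounded independently of $h$. Rescale a kick of level $j$ to unit length. By \eqref{wall} and Lemma~\ref{machine}(i),(ii), the function $(-r_0)^{-j}(X_i-E)$ solves the equation of the gate up to an error $o(1)$. Its initial value is $(-r_0)^{-j}(X_i-X_{i-1})+o(1)$. By Gronwall's inequality, $(-r_0)^{-j}\eta$ stays within $o(1)$ of the corresponding trajectory of the gate.

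Lemma~\ref{machine}(iii) now shows that the numbers $(-r_0)^{-j}X_i$ follow the program up to $o(1)$, starting from $(\mathbf x(Z_k),0)$. Lemma~\ref{program} gives the recursion. The last assertion is Lemma~\ref{machine}(iv).

(ii) Run the exact program on $z_k$, and let $d$ be the argument of one of its gates $\phi$. On the corresponding kick, the proof of (i) shows that $(-r_0)^{-j}\eta^1$ and $(-r_0)^{-j}\eta^2$ are within $O(\delta_1)+o(1)$ of the trajectory of the gate that starts at $d$. Along this trajectory, $\phi'(d)=\exp(-\int g')$. Hence $\vartheta_i=\phi'(d)+O(\delta_1)+o(1)$.

By Lemma~\ref{machine}, the cell values belonging to $\eta$ follow the linearization of the program at $z_k$, up to errors $(O(\delta_1)+o(1))\Sigma$. The chain rule and Lemma~\ref{machine}(iv) give the claim.
\end{proof}

\section{Existence and Stability of the Prescribed Shock Motions}\label{s5}
We prove Theorem~\ref{t1}. After a translation, which is absorbed in $Z^*$, we have $0\notin U$. Approximate $F$ in $C^1$ near $U$ by a polynomial map that vanishes at $0$. By (H1), and after halving $\delta$, we may assume that $F$ is itself such a polynomial.

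Choose $R_0$ with $|z|\le R_0-1$ on $U$, and a program with $N\tau\ge\tau_*$. For (b) and (c), choose $\delta_1<\min(1,\delta)$ so that $C_*C_2\delta_1<1/2$ and $2\delta_1$ is an expansivity constant. Then fix $h$ so small that all terms $o(1)$ below are as small as required. This fixes $b$, $\T$ and $\xi^*$. Put $Z^*=(\xi^*(t_i))_i$, and define $f$ by
\begin{equation}\label{force}
-\kappa'f(\cdot-\tau_-)=\mu_1*\dot\xi^*+\kappa\,\mu_0*b(\xi^*).
\end{equation}
The parameter $\epsilon$ is chosen last. If $\xi$ satisfies \eqref{NDE}, then $\eta=\xi-\xi^*$ solves \eqref{NL} with $z=0$ and $\cN=O(\epsilon)$, and the two definitions of $Z_k$ agree.

\subsection{Global forward solutions}\label{s51}
Let $z\in U$ and $\xi^*_+=\xi^*\mathbf 1_{t\ge0}$, which is smooth. Define $f_z$ by \eqref{force} with $\xi^*_+$ in place of $\xi^*$ and with $\dot\ell_z$ added to the right side. Then $f_z=0$ for $t\le-\tau_-$, and $f_z=f$ for $t\ge\T$.

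Solve \eqref{sys} with exit datum $f_z$ and with $(\xi,v)=0$ for $t\le-\tau_-$. Put $\eta=\xi-\xi^*_+$. As long as $|\eta|\le R$, Lemma~\ref{apriori} bounds $\fn_3$ uniformly in $z$ and $\epsilon$, so \eqref{NDE} holds with $f_z$. We have $\eta=0$ for $t\le-\tau_-$. For small $h$ we also have $\xi^*_+=\xi^*$ for $t\ge-\tau_-$. Hence $\eta$ solves \eqref{NL}, with $\|\cN\|\le1$ for small $\epsilon$.

Now $Z_k=0$ for $k<0$. Proposition~\ref{prop}(i) and $F(U)\subset\operatorname{int}U$ give, inductively,
\begin{equation}\label{pseudo}
Z_0=z+o(1),\qquad Z_{k+1}=F(Z_k)+o(1),\qquad Z_{k+1}\in U\qquad(k\ge0).
\end{equation}
Therefore $|\eta|\le R/2$, and by continuation the solution is global. Its part on $t\ge\T$, translated by $\T$, proves (a) for the point $F(z)$.

\subsection{Entire solutions}\label{s52}
Let $(z_k)$ be an orbit in $\Lambda$ and let $m\ge1$. Let $z$ range over a closed ball about $z_0$ that is contained in $U$, with radius independent of the orbit. For the solution of Section~\ref{s51}, set $e_k(z)=Z_{k+1}-F(Z_k)$ for $0\le k<m$, and $e_k(z)=0$ otherwise. By \eqref{diff}, the samples are continuous in $z$.

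Let $\zeta(z)$ be the sequence that (H2) associates with $e(z)$. By \eqref{pseudo}, the continuous map
\[
z\mapsto\zeta_0(z)-\big(Z_0(z)-z\big)
\]
takes its values within $o(1)$ of $z_0$. Brouwer's theorem gives a fixed point. There $Z_0=\zeta_0$, and hence $Z_k=\zeta_k$ for $0\le k\le m$. In particular $|Z_k-z_k|\le\delta_1$ for these $k$.

Given $z\in\Lambda$, apply this to the orbit of $F^{-m}(z)$ with $2m$ in place of $m$. Translate by $m\T$ and let $m\to\infty$. A subsequence converges in $C^2_{\rm loc}$ to a solution $\mathbf u_z\in\cS_\epsilon(A)$, where $A$ and a bound for $\fn_2$ are independent of $z$ and $\epsilon$. It satisfies $|\xi-\xi^*|\le R/2$, and in particular
\begin{equation}\label{shadow}
|\xi-\xi^*|\le R,\qquad |Z_k-F^k(z)|\le\delta_1\quad(k\in\Z).
\end{equation}

\begin{lemma}\label{unique}
Fix $A_1$. For small $\epsilon$ and every $z\in\Lambda$, at most one element of $\cS_\epsilon(A_1)$ satisfies \eqref{shadow}.
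\end{lemma}
\begin{proof}
Otherwise there are distinct pairs of such solutions along a sequence $\epsilon\to0$. By \eqref{diff}, $d_\epsilon=\sup|\xi^1_\epsilon-\xi^2_\epsilon|>0$. After translation by multiples of $\T$, we have $|\xi^1_\epsilon-\xi^2_\epsilon|\ge d_\epsilon/2$ somewhere in $[0,\T]$. We may also assume that the associated points of $\Lambda$ converge.

Lemma~\ref{limit} yields a bounded solution $\eta\ne0$ of \eqref{L} on $\R$. By \eqref{NDE}, the limits $\xi^i-\xi^*$ solve \eqref{NL} with $\ell=\cN=0$. They satisfy \eqref{shadow} for one orbit in $\Lambda$. Proposition~\ref{prop}(ii) and (H2) give
\[
\sup|\zeta_k|\le C_*\big(C_2\delta_1+o(1)\big)\sup|\zeta_k| .
\]
The factor is less than $1$. So $\zeta=0$, and then $\eta=0$, a contradiction.
\end{proof}

Uniqueness gives $\mathbf u_z(t+\T)=\mathbf u_{F(z)}(t)$. Together with compactness it gives continuity in $z$. If $\mathbf u_z=\mathbf u_{z'}$, the two orbits stay within $2\delta_1$ of each other, so $z=z'$ by (H3). This proves (b).

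\subsection{Asymptotic stability}\label{s53}
Assume $\Lambda=\bigcap F^k(U)$, and take compatible data that are $C^2$--close to $\mathbf u_z(0)$. The required closeness may depend on $\epsilon$. Then $\fn_2(0)$ is bounded independently of $\epsilon$. As long as $|\xi-\xi^*|\le R$, Lemma~\ref{apriori} gives $|\xi|+\fn_2\le A_1$, with $A_1\ge A$ independent of $\epsilon$. By \eqref{diff} and interpolation, on any given bounded time interval the solution exists and is as close to $\mathbf u_z$ in $C^1$ as we wish.

Use a cutoff in $t$ to join $\mathbf u_z$, for $t\le0$, to the new solution, for $t\ge1$. If the data are close enough, the joined pair $(\xi,v)$ solves \eqref{linG} with $B=B_0$, $e_0=b(\xi)$, $s=\dot\xi$, and with $G$, $e_1$, $e_2-f$ of size $O(\epsilon)$. It therefore satisfies \eqref{NDE}. Its samples lie in $U$ for $k<0$. As in Section~\ref{s51}, Proposition~\ref{prop}(i) keeps all later samples in $U$ and gives $|\xi-\xi^*|\le R/2$. So the solution is global.

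Take any sequence of such solutions, and translate them by multiples of $\T$ that tend to infinity. A subsequence converges in $C^1_{\rm loc}$ to an element of $\cS_\epsilon(A_1)$ with $|\xi-\xi^*|\le R$, $Z_k\in U$ and $Z_{k+1}=F(Z_k)+o(1)$ for all $k\in\Z$. By (H4) and Lemma~\ref{unique}, this limit is some $\mathbf u_{z'}$. Thus the distance to the family tends to zero as $t\to\infty$, uniformly for data in a fixed neighborhood. Together with closeness on bounded time intervals, this proves (c). \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\gamma=7/5$, an upstream Mach number $\sqrt7$ gives $M=1/2$, $r_0=2q/3$ and $r_1=q/5$. Both $r_0/q$ and $r_1/q$ increase as $M$ decreases. Hence $\Theta\ge16q/15>1$ if the Mach number ahead of the shock is at least $\sqrt7$ and $M_e<1/31$. For any supersonic inflow this is achieved by letting the nozzle widen enough before and after the shock.

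Let $U\subset\R^3$ be a disjoint union of balls and one solid torus. Let $F$ be the solenoid map on the torus. Let it contract and permute the balls, with $j$ cycles of length $1$ and one cycle of each length $2,\dots,j$. Apply Theorem~\ref{t1} with small $\delta$. Solutions attached to different components of $U$ have different states at every time, because their later samples differ. By compactness and periodicity, these states are uniformly separated. Stability of the whole family therefore implies stability of each part.
\end{proof}

\section{Sharpness of the Threshold}\label{s6}
\subsection{A bound on the dimension}
We prove Theorem~\ref{t2}(a). Decrease $\alpha$ so that $\Theta e^{\alpha(\tau+1)}<1$, and put $\|\eta\|_t=\sup_{s\le t}e^{\alpha(s-t)}|\eta(s)|$.

\begin{lemma}\label{squeeze}
There are $T_0,\iota_1>0$, depending only on the background, with the following property for small $\epsilon$. Let $\eta=\xi^1-\xi^2$ for two elements of $\cS_\epsilon(A)$, and let $t\in\R$ and $d>0$. If $\|\eta\|_t\le d$ and $|\int_J\eta|\le\iota_1d$ for all intervals $J\subset[t-T_0,t]$, then $|\eta(t)|\le d/2$.
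\end{lemma}
\begin{proof}
By translation and Lemma~\ref{limit}, it suffices to prove $|\eta(0)|\le1/4$ for solutions of \eqref{L}, with $\ell=\cN=0$ and arbitrary $\beta\ge0$, that satisfy the hypotheses with $t=0$ and $d=1$. For these, $\|E\|_0+\|I\|_0\le C$.

Fix $m$, and let $o(1)$ refer here to $T_0\to\infty$ and $\iota_1\to0$. On any fixed bounded range of $s\le0$, both $K_2*\eta(s)$ and $\int_{s-1}^sE$ are $o(1)$, uniformly in the solution. So $E=o(1)$ at some point of $[s-1,s]$. Since $\dot E=\beta(I-E)$, it follows that $|E(s)|\le\max_{[s-1,s]}|I|+o(1)$. By \eqref{round},
\[
|I(s)|\le\Theta\max_{[s-\tau-1,\,s-\tau]}|I|+o(1).
\]
Iterating $m$ times gives
\[
|\eta(0)|\le2\max_{[-1,0]}|I|+o(1)\le C\big(\Theta e^{\alpha(\tau+1)}\big)^m+o(1).
\]
Choose $m$ first, and then $T_0$ and $\iota_1$.
\end{proof}

Consider a subset of $\cS_\epsilon(A)$ with $\|\cdot\|_t$--diameter at most $d$, and fix a member $\xi^0$. The functions $s\mapsto d^{-1}\int_s^t(\xi-\xi^0)$ are uniformly Lipschitz on $[t-T_0,t]$. The subset therefore splits into at most $N_0$ classes such that, within a class, $|\int_J\eta|\le\iota_1d/4$ for all differences $\eta$ and all intervals $J\subset[t-T_0,t]$. The number $N_0$ depends only on the background.

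Let $\Delta=\min(\iota_1/4,\alpha^{-1}\log2)$. For a difference within a class, $|\eta(t)|\le d/2$. Suppose that $t'\in(t,t+\Delta]$ is the first time at which $|\eta(t')|=d':=de^{-\alpha(t'-t)}$. Then $\|\eta\|_{t'}\le d'$, and $|\int_J\eta|\le\iota_1d/2\le\iota_1d'$ for $J\subset[t'-T_0,t']$. This contradicts Lemma~\ref{squeeze}. So each class has $\|\cdot\|_{t+\Delta}$--diameter at most $de^{-\alpha\Delta}$.

Start at $t=-j\Delta$ with $d=2A$. We obtain a cover of $\cS_\epsilon(A)$ by $N_0^j$ sets of $\|\cdot\|_0$--diameter at most $2Ae^{-\alpha j\Delta}$. The box dimension for $\|\cdot\|_0$ is thus at most $n_0=\log N_0/(\alpha\Delta)$.

By \eqref{diff} and forward uniqueness, $\|\xi^1-\xi^2\|_0$ is a metric on $\cS_\epsilon(A)$. It is continuous, so it induces the given topology on compact subsets. Topological dimension does not exceed Hausdorff dimension \cite[Chapter VII]{HW}, and the bound follows. Finally, a product of more than $n_0$ solenoids is a hyperbolic attractor that contains a cube of dimension greater than $n_0$. It cannot be embedded in $\cS_\epsilon(A)$. \qed

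\subsection{Uniqueness and stability}
We prove Theorem~\ref{t2}(b). By Lemma~\ref{delay}(iii), and since $M_e\to M$ as the area ratio tends to $1$, we can choose $\iota_0$ so that
\[
\Theta':=\Theta+\|K_0\|_{L^1}+2\|K_1\|_{L^1}<1 .
\]
Let $\beta\ge\beta_0:=\kappa\inf b'>0$. A bounded solution of \eqref{L} on $(-\infty,T]$ with $\ell=0$ satisfies $\|E\|\le\|I\|+\|\cN\|/\beta_0$. Then \eqref{round} gives $\|I\|\le\Theta'\|I\|+C\|\cN\|$, and hence
\begin{equation}\label{contr}
\|\eta\|\le C\|\cN\|,\qquad C=C(\beta_0).
\end{equation}

Apply \eqref{contr} to \eqref{NDE}, with $\eta=\xi$ and $\beta=\kappa b(\xi)/\xi$. We get $\|\xi\|\le C(\|f\|+1)$ whenever the error in \eqref{NDE} is at most $1$. This bound replaces Proposition~\ref{prop}(i) in the continuation argument of Section~\ref{s51}. So the solution that starts from the steady state, with $f$ switched on smoothly, is global and has bounded $\fn_3$. A limit of its translates by multiples of $\T$ is a $C^2$ element of $\cS_\epsilon(A)$ for large $A$.

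If there were two elements along a sequence $\epsilon\to0$, the normalization in Lemma~\ref{unique} would produce a nonzero bounded solution of \eqref{L} with $\ell=\cN=0$. This contradicts \eqref{contr}. The solution is therefore unique, and hence $\T$--periodic. The joining argument of Section~\ref{s53}, with the same bound on $\xi$, shows that nearby data generate global solutions. All their limits under translation equal the unique entire solution, which proves asymptotic stability. \qed

\end{document}
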